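# Preprocessing Path and Cycle Problems: A Small Feedback Vertex Set Is Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Long Path, Long Cycle and their Hamiltonian special cases have deterministic polynomial kernels when parameterized by the feedback vertex number. This settles a question raised in 2012 by Fomin, Jansen and Pilipczuk. The kernels extend to minimum-cost Hamiltonian cycles, and to the vertex-deletion distance to any class of bounded bridge-depth.

We also show where such kernels end. For a graph class closed under minors and subdivisions, these problems have polynomial kernels parameterized by the deletion distance to the class if and only if it has bounded bridge-depth, assuming NP ⊄ coNP/poly.

**Keywords:** kernelization, structural parameterization, Hamiltonian cycle, feedback vertex set, bridge-depth

## 1. Introduction

Long Path was among the first problems shown to have no polynomial kernel when parameterized by solution size, unless NP ⊆ coNP/poly [3]. This prompted a search for structural parameters that do permit efficient preprocessing. Bodlaender, Jansen and Kratsch [4] gave polynomial kernels for path and cycle problems parameterized by the vertex cover number, the max leaf number, and the deletion distance to a cluster graph. They also ruled out a polynomial kernel for Hamiltonian Cycle parameterized by the deletion distance to an outerplanar graph.

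Fomin, Jansen and Pilipczuk [11] explained many kernels for the vertex cover number by a single marking scheme. They asked how much of this survives for the *feedback vertex number*, the deletion distance to a forest. Vertex Cover [14] and Odd Cycle Transversal [15] have polynomial kernels for this parameter, whereas Disjoint Paths does not [5]. They singled out Long Path as the open case, and to our knowledge it has remained open.

The difficulty is already visible when deleting a set $X$ leaves a single path. A long cycle may leave that path and return to it about $|X|$ times. Whether the resulting pieces form one cycle depends on the order of the detours, so they cannot be chosen independently. Moreover, a detour that skips part of the path makes other detours unavailable. Interference of this kind drives the lower bounds in [5].

We show that a single long cycle can always be rearranged to avoid most of this interference. Our results are stated in terms of *bridge-depth*, a parameter of Bougeret, Jansen and Sau [6]. Forests have bridge-depth one, and bridge-depth never exceeds treedepth.

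**Theorem 1.** *Fix $b\ge1$. Long Path, Long Cycle, Hamiltonian Path, Hamiltonian Cycle and Min-Cost Hamiltonian Cycle have deterministic polynomial kernels parameterized by the size of a given set $X$ such that $G-X$ has bridge-depth at most $b$. In particular, they have polynomial kernels parameterized by the feedback vertex number.*

**Theorem 2.** *Assume NP ⊄ coNP/poly, and let $\mathcal G$ be a nonempty graph class closed under minors and subdivisions. Each of the five problems has a polynomial kernel parameterized by the size of a given set $X$ with $G-X\in\mathcal G$ if and only if $\mathcal G$ has bounded bridge-depth.*

When the bridge-depth is unbounded, the problems are also WK[1]-hard, which is evidence against polynomial Turing kernels [13]. Bridge-depth was introduced to obtain the corresponding dichotomy for Vertex Cover [6]. The same boundary thus governs two problems with very different constraints. For Feedback Vertex Set the boundary lies elsewhere [8].

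| Structure of $G-X$ | Polynomial kernel in $\lvert X\rvert$ | Source |
|---|---|---|
| edgeless | yes | [4, 11] |
| forest | yes | Theorem 1 |
| bounded treedepth or bridge-depth | yes | Theorem 1 |
| chain of disjoint 6-cycles | no | Section 4 |
| outerplanar | no | [4] |

*Table 1. Kernelization of Long Cycle. The negative results assume NP ⊄ coNP/poly.*

To obtain the kernels, we cut a long path of the forest into zones and compare the zones by how profitably they host short sequences of detours. These comparisons form tournaments, so almost every zone is beaten by many others. An exchange argument shows that a longest cycle passes through such a zone at most eight times. Polynomially many partial solutions then suffice for that zone.

Several ingredients come from earlier work. Keeping a best partial solution for each pattern of bounded size is used, for example, in the Turing kernels of [16]. Moving a reduced tree of bridges into $X$ and recursing follows [6]. Two of our exchanges are the segment insertion and the double bridge of local search for the traveling salesman problem (cf. [17]). Lemma 4 is an Erdős–Szekeres argument [10].

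Section 2 contains preliminaries. Section 3 proves a general reduction theorem and derives the kernels from it. Section 4 gives the lower bound.

## 2. Preliminaries

### 2.1. Parameterized Complexity and Kernels

A *polynomial kernel* is a polynomial-time algorithm that turns an instance into an equivalent one whose size and parameter are polynomial in the original parameter. A *polynomial parameter transformation* is a polynomial-time many-one reduction that increases the parameter at most polynomially. Between NP-complete problems, such transformations transfer kernel lower bounds [5]. They also preserve WK[1]-hardness [13]. See [7] for background.

### 2.2. Graphs

Graphs are finite, simple and undirected. Edges may have positive integer *lengths* $w$, and $w(H)$ is the total length of a subgraph or edge set $H$. For vertices $u,v$ of a path $P$, the subpath between them is $P[u,v]$. We write $N(Z)$ for the set of neighbors of $Z$ outside $Z$.

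A *tree of bridges* is a subtree, possibly a single vertex, all of whose edges are bridges. The *bridge-depth* $\mathrm{bd}$ of the graph with no vertices is zero. For a disconnected graph it is the maximum over the components. For a connected graph $H$,
$$\mathrm{bd}(H)=1+\min\{\mathrm{bd}(H-V(T)) : T\text{ is a tree of bridges of }H\}.$$
A *triangle-path* consists of disjoint triangles $a_ib_ic_i$, for $1\le i\le t$, and the edges $b_ia_{i+1}$, for $1\le i<t$.

**Proposition 1 ([6]).** *Bridge-depth is minor-monotone, is at least the treewidth, and is at most the treedepth. A minor-closed class of unbounded bridge-depth contains every triangle-path.*

By monotonicity, the minimum above is attained by a maximal tree of bridges. These trees partition $V(H)$. Hence, for bounded bridge-depth, exhaustive recursion finds a minimizing tree in polynomial time.

We use two standard consequences of dynamic programming over tree decompositions.

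**Proposition 2 (see [1, 7]).**

1. *Given a graph of bounded treewidth with edge lengths, a vertex set $Z$, and a bounded number of pairs of vertices outside $Z$, one can find in polynomial time a longest system of paths that join the pairs and have nonempty, pairwise disjoint interiors contained in $Z$, or decide that none exists.*
2. *Given a tree decomposition of width $t$, a longest path and a longest cycle can be found in time $2^{O(t\log t)}$ times a polynomial in the input size.*

### 2.3. Problem Definitions

Let $\mathcal G$ be a graph class.

> **Long Cycle**
> **Input:** A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\mathcal G$, and an integer $\ell$.
> **Parameter:** $|X|$.
> **Question:** Is there a cycle in $G$ with at least $\ell$ vertices?

Long Path asks for a path instead. The Hamiltonian problems are the cases $\ell=|V(G)|$. In Min-Cost Hamiltonian Cycle, the edges have nonnegative integer costs written in binary, and we ask for a Hamiltonian cycle within a given budget.

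## 3. A General Reduction Theorem

The *trace* of a cycle $C$ is $V(C)\cap X$. For edge lengths $w$, put
$$L(w)=1+\left\lfloor\log_2\frac{w(E(G))}{\min_e w(e)}\right\rfloor .$$
For unit lengths this is $O(\log|V(G)|)$. All our kernels follow from the next theorem.

**Theorem 3.** *Fix $b$. Given $G$, $w$ and $X$ with $\mathrm{bd}(G-X)\le b$, one can compute in polynomial time a graph $G'$ with edge lengths such that:*

1. *$X\subseteq V(G')$, and $G'$ has $(|X|+L(w))^{O(1)}$ vertices;*
2. *for every $Y\subseteq X$ with $|Y|\ge2$, the maximum length of a cycle with trace $Y$ is the same in $G$ and $G'$.*

*If $G-X$ is a forest, then $G'$ has $O(|X|^{39}L(w))$ vertices.*

Here and below, a maximum over an empty set is $-\infty$. We construct $G'$ by deleting edges and vertices and by suppressing vertices of degree two. Each edge of $G'$ therefore represents a path of $G$, and it receives the length of that path.

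We first remove ties. If $G$ has $m$ edges, replace the length $w_i$ of the $i$-th edge by $2^mw_i+2^{i-1}$. Distinct edge sets now have distinct lengths, strict comparisons are preserved, and $L(w)$ grows by at most one. It suffices to treat these lengths and restore the original ones at the end.

Until the end of Section 3.4 we assume that there are no ties. We write $k=|X|\ge2$ and $L=L(w)$.

### 3.1. Zones with Few Crossings

A cycle is *optimal* if its trace has at least two vertices and it is longest among the cycles with that trace. Every other cycle with the same trace is then strictly shorter. A *spoke* is an edge with exactly one end in $X$. A cycle contains at most $2k$ spokes.

A *zone* is a set $Z\subseteq V(G)\setminus X$ with $|N(Z)\setminus X|\le2$. A *crossing* of $Z$ is a path with two distinct ends outside $Z$ and a nonempty interior contained in $Z$. An optimal cycle has at least two vertices outside $Z$, so its edges incident with $Z$ decompose into crossings.

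A *pattern* $\pi$ is a list of pairs of vertices from $X\cup N(Z)$. A *realization* consists of crossings that join these pairs and have pairwise disjoint interiors. Let $\mathrm{val}(Z,\pi)$ be the maximum length of a realization. For patterns of bounded size, Proposition 2 finds a longest realization in polynomial time, since $Z$ and the prescribed ends induce a graph of bounded treewidth.

Put $M=16(k+2)^{16}$. We call a zone

- *rich* if it is incident with more than $M$ spokes;
- *thin* if every optimal cycle contains at most eight crossings of it;
- *quiet* for a cycle $C$ if it is incident with no spoke of $C$.

In a family of disjoint zones, all but at most $2k$ are quiet for any given cycle.

**Lemma 1.** *Given a zone that is rich and thin, one can find in polynomial time a spoke that lies on no optimal cycle.*

*Proof.* Up to order, there are at most $(k+2)^{16}$ patterns with at most eight pairs of distinct vertices. Compute a longest realization of each realizable one and mark its spokes. This marks at most $M$ spokes, so some spoke incident with the zone is unmarked.

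The crossings of an optimal cycle realize one of these patterns. Substituting another realization gives a cycle with the same trace. Hence the optimal cycle uses the edges of the longest realization, and it avoids the unmarked spoke. ∎

Deleting this spoke preserves all optimal cycles. It remains to find thin zones.

### 3.2. Pendant Zones

A zone is *pendant* if it has at most one neighbor outside $X$. Put $N_1=(2k+1)k^2+1$.

**Lemma 2.** *Among $N_1$ disjoint pendant zones, a thin one can be found in polynomial time.*

*Proof.* For each pair of distinct vertices $x,y\in X$, mark the $2k+1$ zones with the longest crossings from $x$ to $y$. Let $A$ be an unmarked zone and $C$ an optimal cycle.

Suppose that $C$ crosses $A$ between $x,y\in X$. Some zone $B$ marked for this pair is quiet. Every crossing of a pendant zone contains a spoke, so $C$ avoids $B$. Replacing the crossing of $A$ by the longest crossing of $B$ from $x$ to $y$ gives a different cycle with the same trace that is no shorter. This is a contradiction.

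Thus every crossing of $A$ in $C$ has an end at the only neighbor of $A$ outside $X$. There are at most two such crossings. ∎

### 3.3. Corridors

Let $P$ be a path in $G-X$ whose edges are bridges of $G-X$. Order it from left to right. For $p\in V(P)$, let $U_p$ be the vertex set of the component of $(G-X)-E(P)$ containing $p$. These sets are disjoint. Moreover, a path of $G-X$ that contains two vertices of $P$ contains the subpath of $P$ between them.

A subpath $I$ that avoids the ends of $P$ defines a zone $Z=\bigcup_{p\in V(I)}U_p$. Its neighbors outside $X$ are the vertices $l(Z)$ and $r(Z)$ immediately before and after $I$ on $P$. The *spine* of $Z$ is $P[l(Z),r(Z)]$, and its length is $s(Z)$. A *corridor* is a sequence of zones defined by disjoint subpaths that follow each other without gaps. An edge lies on the spines of at most two zones of a corridor.

An optimal cycle can cross a quiet zone only along its spine. Adjacent zones share a spine edge, which gives the following.

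**Observation 1.** *Suppose that some consecutive zones of a corridor are all quiet for an optimal cycle $C$. Then either $C$ avoids all of them, or $C$ contains all their spines and no other vertices of these zones.*

A *leg* in $Z$ is a path from some $p\in V(I)$ to a vertex of $X$ with all inner vertices in $U_p$. Let $\lambda_x(Z)$ be the maximum length of a leg in $Z$ that ends at $x$. A *side crossing* is a crossing that avoids $I$. Both its ends lie in $X$. Every other crossing consists of a subpath of the spine and one leg for each of its ends in $X$.

A *word* is a nonempty sequence $\sigma=(x_1,y_1,\dots,x_m,y_m)$ of vertices of $X$. It describes $m$ detours from the spine. Its pattern in $Z$ is
$$\pi_Z(\sigma)=\big(\{l(Z),x_1\},\{y_1,x_2\},\dots,\{y_{m-1},x_m\},\{y_m,r(Z)\}\big),$$
and we define
$$\mathrm{gain}(Z,\sigma)=\mathrm{val}(Z,\pi_Z(\sigma))-s(Z).$$

**Lemma 3.** $\mathrm{gain}(Z,\sigma)\le\sum_{t=1}^m\big(\lambda_{x_t}(Z)+\lambda_{y_t}(Z)\big)$.

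*Proof.* Consider a realization. Its edges on $P$ have total length at most $s(Z)$. For a crossing that meets $I$, the remaining edges form one leg for each end in $X$.

A side crossing with ends $x,y$ has its interior in a single set $U_p$. Take a shortest path in $G[U_p]$ from $p$ to this crossing. It extends along the crossing to a leg ending at $x$, and also to a leg ending at $y$. These two legs cover the crossing, so its length is at most $\lambda_x(Z)+\lambda_y(Z)$. Summing over all crossings proves the lemma. ∎

We now compare zones. A *test* is a pair $(\sigma,J)$, where $\sigma=(x_1,y_1,\dots,x_8,y_8)$ is a word and $J\subseteq\{0,\dots,8\}$ has five elements. There are $126k^{16}$ tests. For $i<j$, write
$$\sigma_{ij}=(x_{i+1},y_{i+1},\dots,x_j,y_j).$$
A zone $B\ne A$ *beats* $A$ in this test if there are $h<i<j$ in $J$ with
$$\mathrm{gain}(B,\sigma_{hi})\ge\mathrm{gain}(A,\sigma_{hi})\quad\text{and}\quad \mathrm{gain}(B,\sigma_{ij})\ge\mathrm{gain}(A,\sigma_{ij}). \tag{1}$$

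**Lemma 4.** *Fix a test, a family of zones of a corridor, and an integer $K\ge1$. Fewer than $2K$ members of the family are beaten by fewer than $K$ other members.*

*Proof.* We first show that of any two zones $A,B$, one beats the other. Color a pair $i<j$ from $J$ red if $\mathrm{gain}(B,\sigma_{ij})\ge\mathrm{gain}(A,\sigma_{ij})$, and blue otherwise. Label each index by the set of colors of the pairs in which it is the larger element.

There are four possible labels, so two indices $i<j$ have the same label. The color of $(i,j)$ belongs to this label, so some pair $(h,i)$ with $h<i$ has that color too. If the color is red, then $B$ beats $A$. Otherwise $A$ beats $B$.

Now suppose that each of $t\ge1$ members is beaten at most $K-1$ times. Then $\binom t2\le t(K-1)$, so $t<2K$. ∎

The next lemma is the main step of the proof. Put
$$K=801(2k+1),\qquad N_2=L\cdot(N_1+252Kk^{16}).$$

**Lemma 5.** *In a corridor of $N_2$ zones, a thin zone can be found in polynomial time.*

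*Proof.* By the definition of $L$, there is a number $D$ such that the family $\mathcal Z$ of zones with $D\le s(Z)<2D$ has at least $N_1+252Kk^{16}$ members. Mark members of $\mathcal Z$ as follows.

1. For each pair of distinct vertices $x,y\in X$, mark the $2k+1$ members with the longest side crossings from $x$ to $y$.
2. For each test, mark the members that are beaten by fewer than $K$ members.

By Lemma 4, some $A\in\mathcal Z$ is unmarked. We claim that $A$ is thin. Suppose instead that an optimal cycle $C$ contains at least nine crossings of $A$.

None of these is a side crossing. Otherwise, a zone marked for its ends in Step 1 would be quiet. The cycle uses no vertex of that zone outside $P$, so we could move the crossing there without shortening the cycle.

**The detours in $A$.** Each crossing of $A$ in $C$ therefore meets $A\cap V(P)$ in a subpath, which we call its *run*. The crossing consists of its run, a left continuation and a right continuation. Each continuation is a leg or an edge to $l(A)$ or $r(A)$. For a one-vertex run, an edge to $l(A)$ counts as left, an edge to $r(A)$ counts as right, and any remaining choice is arbitrary.

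Let $R_0,\dots,R_8$ be the nine leftmost runs, in order. For $1\le t\le8$, let $p_t$ be the right end of $R_{t-1}$ and $q_t$ the left end of $R_t$. No edge or inner vertex of $P[p_t,q_t]$ lies on $C$.

The right continuation of $R_{t-1}$ is a leg $e_t$ from $p_t$ to some $x_t\in X$. The left continuation of $R_t$ is a leg $f_t$ from $q_t$ to some $y_t\in X$. Put $\sigma=(x_1,y_1,\dots,x_8,y_8)$ and
$$\gamma_t=w(e_t)+w(f_t)-w(P[p_t,q_t]).$$
Starting from the spine of $A$, replace $P[p_t,q_t]$ by $e_t$ and $f_t$ for every $t$ with $i<t\le j$. This realizes $\pi_A(\sigma_{ij})$, and hence
$$\mathrm{gain}(A,\sigma_{ij})\ge\sum_{i<t\le j}\gamma_t. \tag{2}$$

Orient $C$. A run is *forward* if $C$ enters it by its left continuation. After reversing the orientation if necessary, five of the nine runs are forward. Let $J$ be their set of indices.

At least $K$ members of $\mathcal Z$ beat $A$ in the test $(\sigma,J)$, and at least $800(2k+1)$ of them are quiet. The quiet zones of the entire corridor form at most $2k+1$ stretches of consecutive zones, and $J$ contains ten triples. We can therefore fix a stretch, a triple $h<i<j$ in $J$, and a family $\mathcal B\subseteq\mathcal Z$ of 80 zones in this stretch, all of which satisfy (1).

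Put $p=p_{h+1}$ and $q=q_j$. Observation 1 leaves two cases.

**Case 1: $C$ contains the spines of the stretch.** Choose $B,B'\in\mathcal B$ with $B$ to the left of $B'$. Then $Q=P[l(B),r(B')]$ is a subpath of $C$.

For $(u,v)\in\{(h,i),(i,j)\}$, *moving $\sigma_{uv}$ to $B$* means the following operation.

- In $A$, replace $e_t$ and $f_t$ by $P[p_t,q_t]$ for every $t$ with $u<t\le v$.
- Replace the spine of $B$ by a longest realization of $\pi_B(\sigma_{uv})$.

Moving a word to $B'$ is defined in the same way. By (1) and (2), a move does not decrease the total length. It preserves the degrees of the vertices in $X$, and it adds spokes that $C$ did not use. It is thus enough to find moves whose result is a single cycle.

For $u<t<v$, the move replaces the crossing through $R_t$ by a crossing with the same ends. These crossings do not affect connectivity, and we treat them as unchanged when following the cycle.

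Since $R_u$ and $R_v$ are forward, deleting $e_{u+1}$ and $f_v$ splits $C$ into a part from $x_{u+1}$ to $y_v$ and a part from $q_v$ to $p_{u+1}$. Suppose that $Q$ lies on the second part, and move $\sigma_{uv}$ to $B$. The path $P[p_{u+1},q_v]$ closes the second part into a cycle. The two outer crossings of $B$ then insert the first part into this cycle in place of the spine of $B$. The result is a single cycle, a contradiction.

So $Q$ lies on the first part for both choices of $(u,v)$. Walking along $C$ from $x_{i+1}$ to $y_i$, we therefore meet $e_{h+1}$, then $Q$, then $f_j$. Let $z,z'$ be the ends of $Q$ in the order of this walk. Deleting these three paths and the crossing through $R_i$ leaves four parts of $C$:
$$x_{i+1}\leadsto p,\qquad x_{h+1}\leadsto z,\qquad z'\leadsto y_j,\qquad q\leadsto y_i.$$
Move $\sigma_{ij}$ to $B$ and $\sigma_{hi}$ to $B'$. Writing $\to$ for the new connections, the result is the union of the two paths
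$$l(B)\to x_{i+1}\leadsto p\to q\leadsto y_i\to r(B')
\qquad\text{and}\qquad
z'\leadsto y_j\to x_{h+1}\leadsto z .$$
Here $y_j\to x_{h+1}$ leaves $B$ on the right, follows $P$, and enters $B'$ on the left. Since $\{z,z'\}=\{l(B),r(B')\}$, the union is a single cycle. This is again a contradiction.

**Case 2: $C$ avoids the stretch.** Let $m=j-h$, so $2\le m\le8$. Let $\Lambda$ consist of the $2m$ legs $e_t,f_t$ with $h<t\le j$. Write $x(e)$ for the end of a leg $e$ in $X$. By Lemma 3, (1) and (2), every $B\in\mathcal B$ satisfies
$$\sum_{e\in\Lambda}\lambda_{x(e)}(B)\ \ge\ \sum_{h<t\le j}\gamma_t\ >\ \sum_{e\in\Lambda}w(e)-2D. \tag{3}$$
In particular, every term on the left is finite.

Divide $\mathcal B$, from left to right, into eight groups of ten zones. Call the first and last zone of each group its *end zones*. For $e\in\Lambda$, let $\delta(e)$ be the average of $\lambda_{x(e)}(B)-w(e)$ over the sixteen end zones $B$. Then (3) gives $\sum_{e\in\Lambda}\delta(e)>-2D$.

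Obtain $C^-$ from $C$ by deleting the edges and inner vertices of $e_{h+1}$, of $f_j$, and of the crossings through $R_{h+1},\dots,R_{j-1}$. This is a disjoint union of paths, where an isolated vertex counts as a path with two ends. Its ends are $p$, $q$, and one end $x(e)$ for each $e\in\Lambda$. It avoids the interior of $P[p,q]$.

**Claim.** *By adding edges incident with $A$, we can extend $C^-$ to a disjoint union of paths $F$ whose ends correspond to a nonempty set $\Lambda'\subseteq\Lambda$, such that*
$$w(F)>w(C)-\sum_{e\in\Lambda'}w(e)-2D
\qquad\text{and}\qquad
\sum_{e\in\Lambda'}\delta(e)>-2D. \tag{4}$$

*Proof of the claim.* The deleted edges of $P$ have total length less than $2D$. The first inequality therefore holds whenever $F$ contains all legs in $\Lambda\setminus\Lambda'$. If $p$ and $q$ lie on different paths of $C^-$, take $F=C^-\cup P[p,q]$ and $\Lambda'=\Lambda$.

Otherwise, the remaining paths of $C^-$ pair up the legs in $\Lambda$. Call paired legs *partners*. Call two legs *twins* if they start at the same vertex of $P$. Partners form a perfect matching of $\Lambda$, and twins form a matching. Their union is thus a bipartite graph of maximum degree at most two with $m$ vertices on each side.

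We can partition $\Lambda$ into $m$ pairs that are neither partners nor twins. If $m$ is even, pair legs within each side. If $m$ is odd, then $m\ge3$, so there are two nonadjacent legs on opposite sides. Pair these two, and pair the rest within their sides.

Among these pairs, choose $\{e,e'\}$ minimizing $\delta(e)+\delta(e')$. Let $e$ and $e'$ start at $a$ and $a'$, with $a$ to the left of $a'$. Put
$$F=C^-\cup P[p,a]\cup e\cup e'\cup P[a',q],\qquad \Lambda'=\Lambda\setminus\{e,e'\}.$$
As $e$ and $e'$ are not partners, this joins three distinct paths of $C^-$ into one path. The set $\Lambda'$ is nonempty because $m\ge2$. Its $\delta$-sum is at least $1-1/m$ times that of $\Lambda$, and so exceeds $-2D$. ◇

Arrange the paths of $F$ cyclically. This divides $\Lambda'$ into at most eight pairs such that connecting the paired ends produces a single cycle.

Assign the pairs to distinct groups uniformly at random. Within each group, assign the two legs to the two end zones in random order. For a leg $e$ assigned to $B$, take a longest leg in $B$ that ends at $x(e)$. Join the two new legs of each pair along $P$.

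These connections are internally disjoint from each other, because they use different groups. They are internally disjoint from $F$, because $C$ avoids the stretch and $A$ does not belong to it. We obtain a cycle with the same trace as $C$.

Each connection contains the spines of the eight middle zones of its group. An edge lies on at most two spines, so these contribute length at least $4D$. Each leg of $\Lambda'$ is assigned to a uniformly random end zone. By (4), the expected length of the new cycle is at least
$$w(F)+\sum_{e\in\Lambda'}\big(w(e)+\delta(e)\big)+4D\ >\ w(C).$$
Some assignment therefore gives a longer cycle, which is the final contradiction.

The random assignment is used only in this analysis. The algorithm just performs the marking, which requires longest realizations of polynomially many patterns with at most nine pairs. ∎

### 3.4. Shrinking the Graph

Choose a tree of bridges in each component of $G-X$, and let $T$ be the union of these trees. For $p\in V(T)$, let $W_p$ be the vertex set of the component of $(G-X)-E(T)$ containing $p$. These sets partition $V(G)\setminus X$. Call $p$ *active* if $W_p$ is incident with a spoke. Put
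$$N_3=2MN_1+3MN_1^2(N_2+2)=O(k^{39}L).$$

**Lemma 6.** *If there are more than $N_3$ active vertices, one can find in polynomial time a spoke that lies on no optimal cycle.*

*Proof.* By Lemmas 1, 2 and 5, it suffices to find $N_1$ disjoint rich pendant zones or a corridor of $N_2$ rich zones. We identify a set of vertices of $T$ with the union of its sets $W_p$.

Root every tree of $T$. A vertex is *heavy* if its subtree contains more than $M$ active vertices, and *light* otherwise. If $N_1$ heavy vertices have no heavy child, their subtrees give the required pendant zones. Assume that there are fewer. The heavy vertices can then be partitioned into fewer than $N_1$ paths of $T$.

Group the maximal subtrees with light roots by their parent, with one further group for entire trees. A union of subtrees from one group is a pendant zone. Suppose that a group contains at least $2MN_1$ active vertices. Each of its subtrees contains at most $M$, so we can greedily form $N_1$ disjoint unions, each with between $M+1$ and $2M$ active vertices. These are the required pendant zones. Assume therefore that every group has fewer than $2MN_1$ active vertices.

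The *load* of a heavy vertex $p$ is the number of active vertices among $p$ and the subtrees of its light children. Each load is at most $2MN_1$, and the total load exceeds $3MN_1^2(N_2+2)$. Hence one of the paths $P$ of heavy vertices has load greater than $3MN_1(N_2+2)$.

The interior of $P$ has load greater than $3MN_1N_2$. Working from left to right, cut from it $N_2$ consecutive subpaths, each with load greater than $M$ and at most $3MN_1$. They define a corridor of rich zones. ∎

*Proof of Theorem 3.* We describe one round. Choose $T$ so that deleting it lowers the bridge-depth of each component of $G-X$. While Lemma 6 applies, delete the spoke it returns. This preserves all optimal cycles and leaves $G-X$ unchanged. Eventually at most $N_3$ vertices are active.

For every inactive $p$, delete $W_p\setminus\{p\}$. This set has no neighbor other than $p$, so no cycle meeting $X$ visits it. Then repeatedly delete inactive vertices of degree at most one. All leaves and isolated vertices of $T$ are now active, so $T$ has at most $N_3$ vertices of degree at least three.

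Next, suppress every inactive vertex of degree two, adding the lengths of its two edges. The edges of $T$ remain bridges of $G-X$, so no parallel edges arise. At most $2N_3$ vertices of $T$ remain. Add them to $X$.

The round lowers $\mathrm{bd}(G-X)$ and increases $|X|$ to $O(|X|^{39}L)$. It creates no ties and does not increase $L$. A cycle that is optimal for $X$ is also optimal for every superset of $X$, so later rounds preserve it too. After at most $b$ rounds we have $V(G)=X$, which gives the size bound. If $G-X$ is a forest, one round suffices. ∎

### 3.5. Kernelization for Path and Cycle Problems

*Proof of Theorem 1.* Let $n=|V(G)|$ and $k=|X|$. We first express each problem as a question about a long cycle, with $L(w)=O(\log n)$.

- For Long Cycle and Hamiltonian Cycle, use unit lengths.
- For the path problems, add vertices $s,t$ adjacent to all of $V(G)$, and a vertex $z$ adjacent to $s$ and $t$. Put all three in $X$ and use unit lengths. Paths with $\ell$ vertices correspond to cycles through $z$ of length $\ell+3$.
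- For Min-Cost Hamiltonian Cycle, let $W$ be the largest cost. We may assume that the budget $B$ is at most $nW$. Put $H=(n+1)W+1$, and give an edge of cost $c$ the length $H-c$. A cycle has length at least $nH-B$ exactly when it is Hamiltonian and costs at most $B$. Any two edge lengths differ by a factor of at most two.

We remove the dependence on $\log n$ in the standard way. Adding $X$ to all bags of a tree decomposition of $G-X$ gives one of width $k+O(1)$. If $\log_2n\ge k^2$, Proposition 2 solves the instance in polynomial time. We may thus assume that $L(w)=O(k^2)$.

A cycle with at most one vertex in $X$ lies in one of at most $k+1$ subgraphs of treewidth at most $b+1$. We check in polynomial time whether such a cycle is a solution. For the path problems this cannot happen, since a solution contains $s$, $t$ and $z$. If no solution is found, Theorem 3 gives an equivalent question about a graph with $k^{O(1)}$ vertices.

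To bound the numbers, we use the theorem of Frank and Tardos [12]. Given $v\in\mathbb Z^d$, it computes in polynomial time an integer vector $\bar v$ with $d^{O(1)}$ bits such that $v\cdot y$ and $\bar v\cdot y$ have the same sign for all $y\in\{-1,0,1\}^d$. Apply it to the vector of edge lengths and the threshold.

We now have an instance of a problem in NP with $k^{O(1)}$ bits. By NP-completeness, it reduces in polynomial time to an instance of the original problem of size $k^{O(1)}$. Take the whole vertex set of this instance as the new $X$.

Finally, if the parameter is the feedback vertex number and no set is supplied, a 2-approximation algorithm [2] provides $X$. ∎

## 4. Lower Bound for Chains of Cycles

The exchanges in Section 3 split a solution into detours that can be moved separately. We now show that a chain of cycles can tie arbitrarily many detours together. We reduce from the following problem.

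> **Uniform Exact Cover**
> **Input:** Sets $F_1,\dots,F_m\subseteq\{1,\dots,n\}$ of a common size $r\ge1$ that divides $n$.
> **Parameter:** $n$.
> **Question:** Are there $n/r$ pairwise disjoint sets among them?

This NP-complete problem is Bipartite Regular Perfect Code in the language of sets. It has no polynomial kernel unless NP ⊆ coNP/poly [9].

It is also WK[1]-hard. Indeed, Exact Cover parameterized by the universe size $n$ is WK[1]-hard [13], and it can be made uniform as follows. Add the empty set to the family, and add $n^2-n$ linearly ordered dummy elements to the universe. Replace each set $F$ by all sets $F\cup I$, where $I$ is an interval of $n-|F|$ dummies. An exact cover, padded with empty sets to have $n$ members, extends by consecutive intervals. Conversely, deleting the dummies from a new exact cover gives an exact cover of the original universe.

**Theorem 4.** *Let $\mathcal G$ be closed under minors and subdivisions and have unbounded bridge-depth. There are polynomial parameter transformations from Uniform Exact Cover to Hamiltonian Cycle and to Hamiltonian Path, parameterized by the size of a given set $X$ with $G-X\in\mathcal G$.*

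*Proof.* Build a graph $G_0$ as follows.

1. For each $j$ and each $a\in F_j$, create a 6-cycle $c\,u'\,u\,v\,v'\,c'$, called a *bead for $a$*.
2. For each $j$, order its beads and add vertices $s_j,t_j$. Join $s_j$ to the vertex $c$ of the first bead. Join each $c'$ to the vertex $c$ of the next bead, and join the last $c'$ to $t_j$. These edges are the *links* of *row $j$*.
3. Add vertices $q_0,\dots,q_m$ and the edges $q_{j-1}s_j$ and $t_jq_j$ for every $j$.

The graph $G_0$ is a subgraph of a subdivided triangle-path. By Proposition 1, it belongs to $\mathcal G$. Obtain $G$ by adding the following vertices, which form $X$.

4. For each element $a$, add $\alpha_a$ and $\beta_a$. In every bead for $a$, join $u$ to $\alpha_a$ and $v$ to $\beta_a$.
5. For each $a<n$, add a vertex $\mu_a$ adjacent to $\beta_a$ and $\alpha_{a+1}$. Also add the edges $q_m\alpha_1$ and $\beta_nq_0$.
6. Add vertices $z_1,\dots,z_{n/r}$, each adjacent to all vertices $s_j$ and $t_j$.

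The construction takes polynomial time, and $|X|\le4n$.

($\Rightarrow$) Suppose that there is an exact cover. Start at $q_0$ and visit the rows in order. In a row whose set is not selected, follow the links and traverse each bead as $c\,u'\,u\,v\,v'\,c'$. If $F_j$ is the $i$-th selected set, use $s_jz_it_j$ instead.

On reaching $q_m$, we have skipped exactly one bead for each element $a$. Visit it by the path $\alpha_a\,u\,u'\,c\,c'\,v'\,v\,\beta_a$. The edges from Step 5 join these paths into a return route to $q_0$. This gives a Hamiltonian cycle.

($\Leftarrow$) Let $C$ be a Hamiltonian cycle. It contains both edges at every vertex of degree two. In each bead it thus contains $cu'$, $u'u$, $vv'$ and $v'c'$. Therefore it either contains both links at the bead and omits $cc'$, or contains $cc'$ and neither link. It follows that $C$ contains all links of a row or none. Call the row *selected* in the second case.

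Each $s_j$ and $t_j$ has a forced edge to one of $q_0,\dots,q_m$. It therefore has at most one edge of $C$ to $\{z_1,\dots,z_{n/r}\}$, and such an edge makes row $j$ selected. There are $2n/r$ such edges, so at least $n/r$ rows are selected.

Consider a bead for $a$ in a selected row. The cycle $C$ cannot contain $uv$, since this would close the bead into a 6-cycle. Hence it contains $u\alpha_a$. One edge at $\alpha_a$ is already forced by $\mu_{a-1}$ or $q_m$, so at most one selected row has a bead for $a$. The selected sets are therefore pairwise disjoint, as required.

For Hamiltonian Path, note that every Hamiltonian cycle of $G$ contains $\beta_nq_0$. Delete this edge, attach a new leaf to $\beta_n$, and put the leaf in $X$. The resulting graph has a Hamiltonian path if and only if $G$ has a Hamiltonian cycle. ∎

*Proof of Theorem 2.* If $\mathcal G$ has bounded bridge-depth, apply Theorem 1. Otherwise apply Theorem 4. The other three problems contain one of the Hamiltonian problems as a special case. All five are in NP, since minor-closed classes can be recognized in polynomial time. Thus both the kernel lower bound and WK[1]-hardness transfer from Uniform Exact Cover. ∎

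## 5. Conclusion

For long paths and cycles, the polynomial kernels known for the vertex cover number extend to the feedback vertex number, and further to the distance to bounded bridge-depth. Among classes closed under minors and subdivisions, no larger classes are possible unless NP ⊆ coNP/poly.

We have not optimized the degrees of the polynomials. They are large and grow with the bridge-depth. What is the best degree for Hamiltonian Cycle parameterized by feedback vertex number?

Our classification does not cover classes that are closed under minors alone, because the lower bound uses cycles of length six. The first remaining case is that $G-X$ is a minor of a triangle-path. Finally, we have not obtained a theorem for the feedback vertex number as general as those of [11]. That bridge-depth governs both Vertex Cover and Hamiltonicity suggests looking for a condition that explains both kernels.
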